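\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\La{\Lambda}
\def\De{\Delta}
\def\om{\omega}
\def\si{\sigma}
\def\pa{\partial}
\def\ii{\mathbf i}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\br#1{\langle #1\rangle}

\begin{document}

\title[Random walks with long steps in alcoves]
{Asymptotics for random walks with long steps in alcoves of affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth rate of the number of walks in the alcoves of the
classical affine Weyl groups, for an arbitrary finite symmetric set of step
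lengths and uniformly in the rank. The basic case is that of $n$ vicious
walkers with long steps on a circle of length $m$, where the reflection
principle does not apply. We prove that the growth rate is given by Bethe
equations built from the problem of two walkers, up to an error
$O(n\rho^{8-\ep})$, where $\rho=n/m$. Thus the asymptotic Bethe ansatz is
correct below the order at which triple collisions are expected to
contribute, and it yields six terms of the low-density expansion. The proof
combines the kernel method, an explicit corrector, and bounds for small gaps
under the Perron vector.
\end{abstract}
\maketitle

\section{Introduction}

Vicious walkers, that is, walkers which must keep their order and never
meet, are Fisher's model \cite{Fi} for domain walls in two-dimensional
media. A configuration of $n$ such walkers on a circle or in an interval is
a point in an alcove of an affine Weyl group. If no step can jump over a
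wall of the alcove, the reflection principle of Gessel and Zeilberger
\cite{GZ} applies. Grabiner \cite{Gr} used it to obtain determinantal
formulae, and Krattenthaler \cite{Kr} extracted their asymptotics. For
example, suppose that the circle has length $m$ and that one walker at a time
moves by $\pm1$. Then the number of walks with $k$ steps grows like the
$k$-th power of
\begin{equation}\label{eq:Kr}
2\,\frac{\sin(n\pi/m)}{\sin(\pi/m)}
\end{equation}
(see \cite[Theorem~18]{Kr}). Much of the interest of this formula comes from
its validity for all $n$ and $m$. It therefore describes a gas of walkers of
positive density $\rho=n/m$.

Once steps $\pm2$ are admitted as well, this argument breaks down. For fixed
$n$ and large $m$ one can pass to Brownian motion, but that gives only the
leading term, and nothing at positive density.

The aim of this paper is to find the substitute for \eqref{eq:Kr} for
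{\it every} finite symmetric set of step lengths, with arbitrary symmetric
weights. Two walkers can always be treated by the kernel method, which
produces a phase shift. Sutherland's {\it asymptotic Bethe ansatz} \cite{Su}
consists in inserting such a phase shift into Bethe equations. It is meant
for integrable systems, and we make no assumption of integrability. Our main
result, Theorem~\ref{thm:main}, says that it nevertheless gives the growth
rate up to $O(n\rho^{8-\ep})$, uniformly in $n$. The constraint lowers the
growth rate by an amount of order $n\rho^2$, so we obtain the six terms of
orders $\rho^2,\dots,\rho^7$. They are written out in
Theorem~\ref{thm:expl}. In particular, up to $O(n\rho^5)$, a sine formula
like \eqref{eq:Kr} holds with $m$ replaced by $m+cn$, for an explicit
constant $c$.

The proof does not construct a Bethe eigenvector, and it does not use a
spectral gap. We start from a product of sines on the circle of length
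$m+cn$, and modify it by the exact solution for two walkers wherever two
walkers are close. What remains of the phase shift is absorbed by a
corrector, given in closed form in \eqref{eq:U0}. A variational inequality
then bounds the error by moments of inverse gaps. For the unknown Perron
vector, these moments are estimated by showing that the square roots of its
marginals are subsolutions for boundedly many walkers.

Section~\ref{sec:2} contains the definitions and some exact identities. The
circle, or alcove of type $\tilde A_{n-1}$, is the subject of
Section~\ref{sec:3}, and the types $\tilde B_n$, $\tilde C_n$, $\tilde D_n$
are treated in Section~\ref{sec:4}. Three appendices contain the auxiliary
estimates.

We finish by comparing with earlier work. For a fixed number of ordered walks
with general steps on the line there is the theory of Eichelsbacher and
K\"onig \cite{EK} and of Denisov and Wachtel \cite{DW}. Denisov, FitzGerald
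and Wachtel \cite{DFW} let the number of walkers grow slowly with time. Large
numbers of walkers on the circle are studied, in exactly solvable models, by
Ben-Hamou and Tarrago \cite{BT}. At positive density the closest results
concern the continuous analogue of our problem, the one-dimensional Bose gas.
For point interactions it was solved by Lieb and Liniger \cite{LL}. For a
general repulsive potential with scattering length $a$, Agerskov, Reuvers and
Solovej \cite{ARS} proved that the energy per particle is
$\frac{\pi^2}3\rho^2(1+2\rho a+o(\rho))$. The next term, suggested in
\cite{As}, is the first of their open problems. Theorem~\ref{thm:expl} gives
its counterpart for lattice walkers, with $a=-c$, and three further terms. We
make no claim about the continuous gas. A calculation of Wang and Tan
\cite{WT} shows a three-body parameter entering at order $\rho^8$. We
therefore expect the exponent $8$ to be best possible, but we do not prove
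this. Nor do we treat asymmetric steps, simultaneous moves of the walkers, or
the multiplicative constants of the asymptotics.

\section{Exact results for two walkers and for free walkers}\label{sec:2}

Throughout, $S=-S$ is a finite set of non-zero integers with greatest common
divisor $1$, and $D=\max S$. We fix weights $p_s=p_{-s}>0$, $s\in S$, and put
$$P(z)=\sum_{s\in S}p_se^{sz},\qquad \mu_a=\sum_{s\in S}p_ss^a .$$
Plain enumeration is the case $p_s=1$. Constants may depend on $S$ and the
weights, but never on $n$ or $m$. We write $\ii=\sqrt{-1}$ and $\rho=n/m$.

Our walks have steps $se_i$, of weight $p_s$, where $e_i$ is the $i$-th unit
vector. They are confined to the alcove
$$\cA_m=\{x\in\Z^n:x_1<x_2<\dots<x_n<x_1+m\}.$$
We put $x_{i+n}=x_i+m$, read the labels of walkers modulo $n$, and call
$r_j=x_{j+1}-x_j$ the $j$-th {\it gap}. Unless stated otherwise, functions on
$\cA_m$ depend only on the gaps, and sums over $x$ are taken modulo
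translations. On this finite-dimensional space we consider the symmetric
operator
$$Af(x)=\sum_{i,s}p_sf(x+se_i),\qquad f=0\text{ outside }\cA_m .$$
Its largest eigenvalue $\La(n,m)$ is the {\it growth rate}. The weighted
number of walks with $k$ steps, summed over the initial gaps, is of the exact
order $\La(n,m)^k$ as $k\to\infty$. If $1\in S$, then $A$ is irreducible, and
the same holds for each starting point. We put $E(n,m)=n\mu_0-\La(n,m)$ and
$E(0,m)=0$.

We begin with two walkers. For small complex $\ka,q$, let
$$\mathcal K(w)=\sum_sp_s\cosh(\ka s)\,(w^s-\cosh qs).$$
For $\ka=q=0$, the only zero on the unit circle is a double zero at $1$, and
$D-1$ zeros lie outside the circle. Let $B(w)=\prod_\nu(1-w/w_\nu)$, where
the $w_\nu$ are the perturbations of these $D-1$ zeros. The coefficients of
$B$ are holomorphic and even in $\ka$ and in $q$, and
\begin{equation}\label{eq:WH}
\mathcal K(w)=\text{const}\cdot(w+w^{-1}-2\cosh q)\,B(w)\,B(1/w).
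\end{equation}
The {\it phase shift} is
\begin{equation}\label{eq:delta}
\delta(\ka,q)=\frac12\log\frac{B(e^q)}{B(e^{-q})}
=cq+T(\ka,q)+O\big((|\ka|+|q|)^7\big),
\end{equation}
where
$$T(\ka,q)=q\,(a_1q^2+a_2\ka^2+a_3q^4+a_4q^2\ka^2+a_5\ka^4).$$
This defines the real constants $c,a_1,\dots,a_5$. We also put
$\tau=\tanh(\delta-cq)$, which agrees with $T$ up to terms of degree $7$. The
next lemma is a standard application of the kernel method (cf.\ \cite{BF}).

\begin{Lemma}\label{lem:two}
There are functions $f_r(\ka,q)$, $r\ge1-D$, holomorphic in a fixed
neighbourhood of the origin and even in $q$, such that $f_r=0$ for $r\le0$,
\begin{equation}\label{eq:rec}
\sum_s2p_s\cosh(\ka s)f_{r+s}=\big(P(\ka+q)+P(\ka-q)\big)f_r\qquad(r\ge1),
\end{equation}
and, with $u=r+c$,
\begin{equation}\label{eq:fr}
f_r=\frac{\sinh qu+\tau\cosh qu}q+\eta_r(\ka,q),\qquad \eta_r=O(e^{-r/C}).
\end{equation}
Moreover $V(r):=f_r(0,0)\ge r$, and $c\ge0$.
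\end{Lemma}

\begin{proof}
By \eqref{eq:WH}, the product of $\mathcal K(w)$ and the power series
$$\frac w{(1-e^qw)(1-e^{-q}w)B(w)}$$
contains no positive powers of $w$. Hence the coefficients of this series
satisfy \eqref{eq:rec}. By the residue theorem, the coefficient of $w^r$ is
$$\frac{\sinh(qr+\delta)}{\sinh q\,\sqrt{B(e^q)B(e^{-q})}}+O(e^{-r/C}).$$
Multiplication by a factor independent of $r$ gives \eqref{eq:fr}. The
function $V(r)-r$ is bounded, non-negative for $r\le0$, and harmonic on
$r\ge1$ for a recurrent walk. Hence it is non-negative, and so is its
limit~$c$.
\end{proof}

Now let $n\ge3$ and let $\rho$ be small. We introduce the shifted coordinates
$$M=m+cn,\quad y_i=x_i+ci,\quad u_j=y_{j+1}-y_j=r_j+c,\quad
v_j=\tfrac12(y_j+y_{j+1}),$$
so that $y_{i+n}=y_i+M$, and we write $\pa_i=\pa/\pa y_i$. Let
$$\De=\prod_{1\le i<j\le n}\sin\frac{\pi(y_j-y_i)}M,\qquad
z_j^0=\frac{\pi\ii(2j-n-1)}M .$$
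The function $\De$ is positive on $\cA_m$, and it is a multiple of
$\det(e^{z_j^0y_i})$. Hence it is an eigenfunction of every symmetric
function of the $\pa_i$. In particular, the operator $A_0=\sum_iP(\pa_i)$ of
the unconstrained walk satisfies $A_0\De=\La_0\De$, where
\begin{equation}\label{eq:L0}
\La_0=\sum_jP(z_j^0)=\sum_sp_s\frac{\sin(\pi ns/M)}{\sin(\pi s/M)}.
\end{equation}

For a fixed $j$, Laplace expansion gives
$\De=\sum C_{\ka,q}\,e^{2\ka v_j}\sinh(qu_j)/q$. Here $\{\ka+q,\ka-q\}$ runs
over the pairs of distinct $z_l^0$, and $C_{\ka,q}$ depends only on the other
$n-2$ variables. For $h$ even in $q$ we put
$$[h]_j=\sum C_{\ka,q}\,e^{2\ka v_j}h(\ka,q),\qquad F_j=[f_{r_j}]_j .$$
Further, with
$T_{ij}=T\big(\frac{\pa_i+\pa_j}2,\frac{\pa_j-\pa_i}2\big)$, we define
\begin{equation}\label{eq:U0}
N_j=\frac{T_{j,j+1}\De}\De,\qquad
U_0=\sum_{1\le i<j\le n}\Big(1-\frac{2(y_j-y_i)}M\Big)\frac{T_{ij}\De}\De .
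\end{equation}
Since $T_{ji}=-T_{ij}$, the function $U_0$ is unchanged if $1,\dots,n$ are
replaced by any $n$ consecutive labels. One arrives at it by differentiating
a Bethe wave function with respect to the phase shift. (Similar double sums
generate the bilocal deformations of spin chains in \cite{BBL}.)

From now on, a prime on a function of $x$ denotes its value at $x+se_i$, for
the step under consideration. Let
$$\cL_if=\sum_sp_s\frac{\De'}\De(f'-f),\qquad
\cL f=\sum_i\cL_if=\frac{A_0(\De f)}\De-\La_0f .$$
Steps which leave the alcove are included here. If such a step ends at a zero
of $\De$, then $\De'f'$ means the value of $\De f$, which will always be
finite.

\begin{Lemma}\label{lem:id}
We have $F_j=0$ if $1-D\le r_j\le0$. On $\cA_m$ we have
$$\cL(F_j/\De)=\cL N_j=0\qquad\text{and}\qquad\cL U_0=\La_1,$$
where, with $\dot P=dP/dz$,
\begin{equation}\label{eq:L1}
\La_1=-\frac2M\sum_{j,l=1}^n\dot P(z_j^0)\,
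T\Big(\frac{z_j^0+z_l^0}2,\frac{z_j^0-z_l^0}2\Big).
\end{equation}
The function $U_0-N_j$ is symmetric in $y_j,y_{j+1}$ and has no pole along
$u_j=0$.
\end{Lemma}

\begin{proof}
The assertions on $F_j$ follow term by term from Lemma~\ref{lem:two}. The
operator $T_{j,j+1}$ commutes with $A_0$, whence $\cL N_j=0$. Since
$A_0y_j-y_jA_0=\dot P(\pa_j)$, we get
$$(A_0-\La_0)(\De U_0)=-\frac2M\sum_{i\ne j}\dot P(\pa_j)T_{ij}\De .$$
The operator on the right is symmetric in the $\pa_i$, so the right-hand side
is $\La_1\De$. Finally, $T_{j,j+1}\De$ is symmetric in $y_j,y_{j+1}$, and the
remaining terms of \eqref{eq:U0} are permuted by the exchange of these
variables. Hence the entire function $\De(U_0-N_j)$ is antisymmetric in them.
\end{proof}

\section{Asymptotics for walks with long steps on the circle}\label{sec:3}

We can now state the main result.

\begin{Theorem}\label{thm:main}
For every $\ep>0$ there is a $\rho_0>0$ with the following property. If
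$n\ge3$ and $\rho=n/m\le\rho_0$, then the Bethe equations
\begin{equation}\label{eq:Bethe}
mz_j+2\sum_{l=1}^n\delta\Big(\frac{z_j+z_l}2,\frac{z_j-z_l}2\Big)
=\pi\ii\,(2j-n-1),\qquad1\le j\le n,
\end{equation}
have a unique solution with $\max|z_j|\le4\rho$, and
$$\La(n,m)=\sum_{j=1}^nP(z_j)+O\big(n\rho^{8-\ep}\big),$$
uniformly in $n$ and $m$.
\end{Theorem}

In explicit terms, this reads as follows.

\begin{Theorem}\label{thm:expl}
Under the same assumptions,
\begin{equation}\label{eq:sine}
\La(n,m)=\sum_sp_s\frac{\sin\frac{\pi ns}{m+cn}}{\sin\frac{\pi s}{m+cn}}
+\La_1+O\big(n\rho^{8-\ep}\big),
\end{equation}
where $\La_1=O(n\rho^5)$ is given by \eqref{eq:L1}. Furthermore,
\begin{equation}\label{eq:thermo}
\La(n,m)=n\la(\rho)+O\big(\rho^2/n+n\rho^{8-\ep}\big),
\end{equation}
where, with $Q=\pi\rho/(1+c\rho)$,
\begin{multline}\label{eq:la}
\la(\rho)=\mu_0-\frac{\mu_2}6Q^2+\frac{\mu_4}{120}Q^4
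-\frac{\mu_2(6a_1+a_2)}{45\pi}Q^5-\frac{\mu_6}{5040}Q^6\\
+\frac{3\mu_2(15a_3+a_4+a_5)+\mu_4(9a_1+2a_2)}{630\pi}Q^7 .
\end{multline}
\end{Theorem}

\begin{Remark}
Let $p_s=1$. For $S=\{\pm1\}$ we have $\delta=0$, and the main term is
\eqref{eq:Kr}. For $S=\{\pm1,\pm2\}$ we have $B(w)=1+bw$, where $|b|<1$ and
$$b+b^{-1}=2\cosh q+\frac{\cosh\ka}{\cosh2\ka}.$$
Thus each walker lengthens the circle by $c=(5-\sqrt5)/10$.
\end{Remark}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:expl}]
{\it Step 1. The three main terms agree.}
After division by $m$, the system \eqref{eq:Bethe} is a fixed point equation
on the set $\max|z_j|\le4\rho$, with Lipschitz constant $O(\rho)$. So it has
a unique solution there. Summation over $j$ gives $\sum z_j=0$. By
\eqref{eq:delta}, we then obtain $z_j=z_j^0+O(\rho^4)$, and subsequently
$$z_j=z_j^0-\frac2M\sum_lT\Big(\frac{z^0_j+z^0_l}2,\frac{z^0_j-z^0_l}2\Big)
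+O(\rho^7).$$
Since $\dot P(z_j^0)=O(\rho)$, it follows that
$\sum P(z_j)=\La_0+\La_1+O(n\rho^8)$.

The sums over $j$ and $l$ in \eqref{eq:L0} and \eqref{eq:L1} are midpoint
sums for integrals over $[-\ii Q,\ii Q]$ and its square. For even $a,b$, the
mean of $\alpha^a\beta^b$ over $|\alpha|+|\beta|\le1$ is
$2\,a!\,b!/(a+b+2)!$. This gives
$\La_0+\La_1=n\la(\rho)+O(\rho^2/n+n\rho^8)$. It therefore suffices to prove
\eqref{eq:sine}.

\medskip
{\it Step 2. A variational inequality.}
Let $\|\cdot\|$ denote the distance to $M\Z$, and put
\begin{equation}\label{eq:W}
W_j=\sum_{l\ne j,j+1}\frac{\pi/M}{|\sin(\pi(v_j-y_l)/M)|}
\asymp\sum_{l\ne j,j+1}\frac1{\|v_j-y_l\|}.
\end{equation}
Fix a smooth $\chi:\mathbb R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and
$0$ on $[2,\infty)$. With a large constant $K$, chosen in
Lemma~\ref{lem:pair}, define
$$\chi_j=\chi(Ku_jW_j),\qquad G_j=1+\chi_j\Big(\frac{F_j}\De-1\Big),$$
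$$\Phi=\De\prod_{j=1}^nG_j,\qquad U=U_0-\sum_{j=1}^n\chi_jN_j .$$
By that lemma, $\Phi>0$ on $\cA_m$. Let $Y=\sum_iY_i$ and
$\Gamma=\sum_i\Gamma_i$, where
$$Y_i=\sum_sp_s\frac{\Phi'}\Phi(1+U'-U),\qquad
\Gamma_i=\sum_sp_s\frac{\Phi'}\Phi(U'-U)^2,$$
and the sums are over the steps which stay in $\cA_m$. Let $\psi\ge0$ be a
unit eigenvector of $A$ for $\La=\La(n,m)$. We write $\PP_\psi$ and
$\PP_\Phi$ for the probability measures proportional to $\psi^2$ and
$\Phi^2$. We claim that
\begin{equation}\label{eq:var}
\EE_\Phi Y\le\La\le\EE_\psi\big(Y+\tfrac12\Gamma\big).
\end{equation}
Indeed, give each step inside $\cA_m$ the symmetric weight $w=p_s\Phi\Phi'$.
For any $f$, symmetrisation shows that
$$\langle f\Phi,Af\Phi\rangle=\sum_xf^2\Phi^2Y
+\frac12\sum_{x,i,s}w\,\Big((f'^2-f^2)(U'-U)-(f'-f)^2\Big).$$
The choice $f=1$ gives the lower bound. The expression in the large
parentheses is at most $\frac12(f^2+f'^2)(U'-U)^2$, so $f=\psi/\Phi$ gives
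the upper bound.

\medskip
{\it Step 3. The case $m\le\rho^{-9}$.}
We may assume that $\ep<1/2$. Put
$$\ell=\log m,\qquad L=\rho^{\ep-1},\qquad t=L/\ell^2 .$$
Given an integer $g$, call $x$ {\it good} if $x_{i+g}-x_i\ge L$ for all $i$.
Constants may now depend on $\ep$ and $g$, and $X\lesssim Z$ means
$|X|\le C\ell^CZ$. Let $\si_i$ be the minimum of $L$ and the distance on
$\mathbb R/M\Z$ from $y_i$ to the second nearest of the other walkers. Put
$\om_i=1/\si_i$.

A {\it monomial} is a product of factors $\om_i$ and $1/r_i$. We say that a
quantity is {\it dominated} by a class of monomials if, on good
configurations, it is $\lesssim$ a convex combination of such monomials, with
coefficients independent of $x$. It is {\it negligible} if it is dominated by
the monomials of degree $8$ in which no $1/r_i$ occurs more than three times.

By Lemma~\ref{lem:local} below, $Y-\La_0-\La_1$ and $\Gamma$ are sums of
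$O(n)$ negligible quantities. By Lemma~\ref{lem:mom}, their expectations over
the good set are $\lesssim nt^{-8}$, under both measures. For an arbitrary
$x$, we have $\sum_l\|y_i-y_l\|^{-1}\le C\ell$. Together with
Lemma~\ref{lem:pair}(a), this gives $|Y|+\Gamma\le m^{C_0}$, with $C_0$
independent of $g$. By Lemma~\ref{lem:rare}, we can choose $g$ so that the
configurations which are not good have probability at most $m^{-C_0-9}$. Now
\eqref{eq:var} yields $\La-\La_0-\La_1\lesssim n\rho^{8-8\ep}$. Since
$\ell\le9\log(1/\rho)$ and $\ep$ is arbitrary, this is \eqref{eq:sine}.

\medskip
{\it Step 4. The case $m>\rho^{-9}$.}
Write $n=\sum_an_a$ with $\rho^{-6}\le n_a\le3\rho^{-6}$, and $m=\sum_am_a$
with $|m_a-n_a/\rho|\le1$. Lemma~\ref{lem:comp}(a),(b) and Step~3 give
$$E(n,m)\le\sum_aE(n_a+1,m_a)=n\big(\mu_0-\la(\rho)\big)+O(n\rho^{8-\ep}).$$
For the converse, note that $\mu_0-\la(1/v)$ is convex for large $v$. Let
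$\Theta(v)$ be its tangent at $v=1/\rho$. To leading order, $\Theta(v)$ is
$\frac{\pi^2\mu_2}6\rho^2(3-2\rho v)$. For all $\bar m\ge n_a$ we have
$$E(n_a-1,\bar m)\ge n_a\Theta(\bar m/n_a)-C\rho^{2-\ep}.$$
If $\frac13\le\rho\bar m/n_a\le2$, this follows from Step~3 and convexity.
For larger $\bar m$ the right-hand side is negative. For smaller $\bar m$,
Lemma~\ref{lem:comp}(c) bounds the left-hand side from below by its value
near $\rho\bar m/n_a=\frac12$, and this exceeds $n_a\Theta(0)$. We sum over
$a$ and use Lemma~\ref{lem:comp}(a),(b) again. As $\Theta$ is affine, we
obtain the matching lower bound for $E(n,m)$. By Step~1, the proof is
complete.
\end{proof}

It remains to prove the pointwise estimate which was used in Step~3.

\begin{Lemma}\label{lem:local}
In the setting of Step~3, $Y-\La_0-\La_1$ and $\Gamma$ are sums of $O(n)$
negligible quantities.
\end{Lemma}

\begin{proof}
Let $x$ be good. We write $\cO_d$ for a quantity dominated by the monomials
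of degree $d$ which have at most one factor of the form $1/r_l$. Let
$\br{i-l}$ be one plus the cyclic distance between the labels $i$ and $l$,
and let $d_{il}=\max(\|y_i-y_l\|,\si_i,\si_l)$. Then
\begin{equation}\label{eq:geo}
\frac1{d_{il}}\le\frac{C\om_l}{\br{i-l}},\qquad
\|v_l-y_i\|\ge\frac{d_{il}}2\quad(i\ne l,l+1),\qquad W_l\le C\ell\om_l .
\end{equation}
The first inequality follows from goodness. The second holds because
$y_i,y_l,y_{l+1}$ are within $2\|v_l-y_i\|$ of one another. The third follows
from the other two. Goodness also gives $\sum_l\|y_i-y_l\|^{-1}=O(1)$, so for
every step
\begin{equation}\label{eq:ratio}
\De'/\De=O(1)\qquad\text{and}\qquad\De'/\De=1+\cO_1 .
\end{equation}

Call the gap $j$ {\it tight} if $u_j\le\si_j/\ell^2$, and call the walkers
$j,j+1$ {\it partners} in that case. We always have
$|\si_{j+1}-\si_j|\le u_j$. Hence the gaps adjacent to a tight gap $j$
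satisfy $u_{j\pm1}\ge\si_j/2$, and a walker has at most one partner. For a
tight gap, \eqref{eq:W} and \eqref{eq:geo} give $\chi_j=1$ and
$\chi_{j\pm1}=0$. These equalities persist when $y_j$ and $y_{j+1}$ are moved
by $O(u_j)$. If the gap $l$ is not tight, then
$u_l\ge\max(\si_l,\si_{l+1})/(2\ell^2)$.

Call the walker $i$ {\it free} if $\si_i\ge\ell^3$ and the same holds for its
partner, if there is one. Otherwise call it {\it jammed}. Put
$$Y_i^0=\sum_sp_s\frac{\De'}\De+\cL_iU_0 .$$
By Lemma~\ref{lem:id}, $\sum_iY_i^0=\La_0+\La_1$.

\medskip
{\it Jammed walkers.} If $i$ is jammed, then $1\lesssim\om_i^8$. By
\eqref{eq:ratio} and Lemmas~\ref{lem:pair} and \ref{lem:corr}(a), the
quantities $Y_i$, $\Gamma_i$ and $Y_i^0$ are $\lesssim1$. So they are
negligible.

\medskip
{\it Free walkers: the non-linear terms.} Let $i$ be free. It can leave the
alcove only through a tight gap $j$, and then $\De'G_j'=F_j'=0$. We may
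therefore let $s$ run over all of $S$ in $Y_i$. With $\gamma_l=G_l'/G_l-1$,
we have
$$Y_i=Y_i^0+\sum_l\cB_{il}+R_i,$$
where
$$\cB_{il}=\frac{\cL_iG_l}{G_l}-\cL_i(\chi_lN_l),$$
$$R_i=\sum_sp_s\frac{\De'}\De\Big((1+U'-U)\prod_l(1+\gamma_l)
-1-(U'-U)-\sum_l\gamma_l\Big).$$
Let $\sum^*$ denote the sum over all gaps except the tight gap at $i$, if
there is one. Lemmas~\ref{lem:pair}(b),(c) and \ref{lem:corr}(b), with
\eqref{eq:geo}, give
\begin{equation}\label{eq:four}
U'-U=\cO_4,\qquad{\sum}^*|\gamma_l|=\cO_4,\qquad{\sum}^*|\gamma_l|=O(1).
\end{equation}
Thus $\Gamma_i=\cO_4\cO_4$ is negligible, and so is $R_i$ if $i$ has no
partner.

Now let $j,j+1$ be free partners. Abbreviate $r=r_j$, $u=u_j$, $W=W_j$, and
put $\beta=U'-U+\sum^*\gamma_l$. Up to negligible terms,
$$R_j+R_{j+1}=\sum_{i=j,j+1}\sum_sp_s\frac{\De'}\De\,\gamma_j\,\beta .$$
By \eqref{eq:rep}, $uG_j=V(r)+Z$, where $Z=O(W^2)$ and
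$Z'-Z=O(W^3+W^2e^{-r/C})$. Since $\De'/\De=(1+O(W))\,u'/u$ and $W\le1/r$, we
find
$$\frac{\De'}\De\gamma_j=\Big(\frac{V(r')}{V(r)}-\frac{u'}u\Big)
+O\big(Wr^{-3}+W^2r^{-2}\big),$$
and the term in parentheses is $O(e^{-r/C})$. In \eqref{eq:four}, a factor
$1/r_l$ arises only from a gap $l\ne j$, and the same will hold for the terms
$\cO_5$ below. Hence the $O$-term, multiplied by $\beta$, is negligible.

Let $\widehat U=U+\sum^*\log G_l$. By Lemmas~\ref{lem:pair}(b) and
\ref{lem:corr}(b),
$$\beta=s\,\pa_i\widehat U+\cO_5,\qquad(\pa_{j+1}-\pa_j)\widehat U=r\,\cO_5 .$$
For the second relation we use that $G_l$ and $\chi_lN_l$ are constant for
$l=j\pm1$, and symmetric in $y_j,y_{j+1}$ for the other $l\ne j$. The step
$s$ of walker $j+1$ and the step $-s$ of walker $j$ lead to the same $r'$.
Adding these two steps, we are left with $e^{-r/C}r\,\cO_5$, which is
negligible.

\medskip
{\it Free walkers: the linear terms.} We still have to bound
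$\sum_l\sum_{i\text{ free}}\cB_{il}$. If $l$ or $l+1$ is jammed, the inner
sum is $O(1)$ by Lemma~\ref{lem:pair}(b),(c), hence negligible. For the
remaining $l$ we may add the terms with jammed $i$, since for each such $i$
their sum over $l$ is $O(1)$. So let $l,l+1$ be free. We drop the index $l$
and write $H=F/\De-1$. Since $\cL H=\cL N=0$,
\begin{equation}\label{eq:B}
\sum_{i=1}^n\cB_{il}=\frac1G\sum_{i,s}p_s\frac{\De'}\De(\chi'-\chi)(H'-N')
+\Big(\frac1G-1\Big)\sum_{i,s}p_s\frac{\De'}\De(\chi'-\chi)N' .
\end{equation}
As $W\le C\ell^{-2}$, this vanishes unless $\frac12\le KuW\le3$. In that
range \eqref{eq:rep} gives
$$H'-N'=O(W^7),\qquad G-1=O(W^3),\qquad N=O(W^3),\qquad N'-N=O(W^4).$$
Put $d_i=\|v_l-y_i\|$ for $i\ne l,l+1$, and $d_l=d_{l+1}=1/W$. Then
$\pa_i\chi=O(1/d_i)$, $\pa_i^2\chi=O(1/d_i^2)$ and $\sum_i1/d_i=O(W)$. So the
first term in \eqref{eq:B} is $O(W^8)$. The symmetry of the weights gives
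$\sum_sp_s(\chi'-\chi)=O(1/d_i^2)$. With \eqref{eq:geo} and \eqref{eq:ratio},
the second term is therefore $W^6\cO_2$. Both terms are negligible.
\end{proof}

\section{Asymptotics for walks with long steps in alcoves of types
$\tilde B$, $\tilde C$, $\tilde D$}\label{sec:4}

As in \cite{Kr}, the other classical alcoves are given by
\begin{align*}
\tilde C_n:&\quad m>x_1>\dots>x_n>0,\\
\tilde B_n:&\quad x_1>\dots>x_n>0,\quad x_1+x_2<2m,\\
\tilde D_n:&\quad x_1>\dots>x_{n-1}>|x_n|,\quad x_1+x_2<2m.
\end{align*}
For $X=B,C,D$, let $\La^X(n,m)$ be the growth rate of the walks with steps
$se_i$ on the integer points of the corresponding alcove, and let
$E^X(n,m)=n\mu_0-\La^X(n,m)$.

\begin{Theorem}
Let $\ep>0$, let $n\ge5$ and $m$ be integers, and let $\rho=n/m$ be
sufficiently small. Then, with $\la$ as in \eqref{eq:la}, we have for
$X=B,C,D$
$$\La^X(n,m)=n\la(\rho)+O\big(\rho^2+n\rho^{8-\ep}\big).$$
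\end{Theorem}

\begin{proof}
Each of the three alcoves is contained in the next, so $E^D\le E^B\le E^C$.
In the last alcove we have $m>x_2>\dots>x_{n-1}>0$. The operator $n\mu_0-A$
is a sum of positive semidefinite operators, one for each walker. Omitting
those of the walkers $1$ and $n$, we get $E^D(n,m)\ge E^C(n-2,m)$. By
Lemma~\ref{lem:comp}(a),
$$E(n-2,m)\le E^X(n,m)\le E(n+1,m),$$
and \eqref{eq:thermo} applies to both bounds.
\end{proof}

\appendix

\section{Estimates for the trial functions}
\renewcommand{\theTheorem}{A\arabic{Theorem}}\setcounter{Theorem}{0}

Fix a gap $j$, and let $\xi=\xi_j$ be the vector with the coordinates
$$\xi_{jl}=\frac\pi M\cot\frac{\pi(v_j-y_l)}M,\qquad l\ne j,j+1 .$$
Then $W_j=\sum_l(\xi_{jl}^2+\pi^2/M^2)^{1/2}$. In particular,
$W_j\ge\|\xi\|_1$ and $W_j\ge\pi n/(3M)$.

\begin{Lemma}\label{lem:pair}
There is a $c_0>0$ such that, for $\pi n/(3M)\le W\le c_0$, for
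$|u|\le c_0/W$ and for complex $\xi$ with $\|\xi\|_1\le4W$, we have (with
$u=u_j$, $r=r_j$)
\begin{equation}\label{eq:rep}
uN_j=h_2(u,\xi),\qquad
u\frac{F_j}\De=V(r)+h_2(u,\xi)+h_6(u,\xi)+\tilde\eta_r(\xi).
\end{equation}
Here $h_a=O(W^a)$ and $\tilde\eta_r=O(W^2e^{-r/C})$ are holomorphic, and
symmetric in the coordinates of $\xi$. If $K$ is large enough, the following
statements hold for $r_j\ge1$, where $f$ denotes $G_j$ or $\chi_jN_j$.

{\em(a)} $\log G_j$ and $\chi_jN_j$ are bounded. For fixed $r_j$, they are
symmetric functions of $\xi_j$, with bounded Lipschitz constants in the norm
$\|\cdot\|_1$.

{\em(b)} A derivative of $f$ of order $a\in\{1,2\}$, with respect to
variables $y_l$ with $l\ne j,j+1$ and $\|v_j-y_l\|\ge d$, is
$O\big(\min(W_j,1)\,r_j^{-1}d^{-a-1}\big)$.

{\em(c)} If $r_j\ge2D$, then a step of walker $j$ or $j+1$ changes $f$ by
$O(r_j^{-4})$.
\end{Lemma}

\begin{proof}
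Let
$R(z)=\prod_l\big(\cos\frac{\pi z}M+\xi_{jl}\frac M\pi\sin\frac{\pi z}M\big)$.
If the two walkers are placed at $v_j+z\mp u/2$, then $\De$, divided by the
value of $[1]_j$ at $z=0$, equals
$$\frac M\pi\sin\frac{\pi u}M\;R\Big(z-\frac u2\Big)R\Big(z+\frac u2\Big)
=:u\,\varphi(z,u).$$
The entire function $\varphi$ is even in $u$, and it satisfies
$\varphi(0,0)=1$ and $|\varphi|\le e^{CW(|z|+|u|)}$. By Cauchy's estimate, we
have for even $b$
$$\frac{[\ka^aq^b]_j}{[1]_j}=2^{-a}(b+1)\,\pa_z^a\pa_u^b\varphi(0,0)
=O\big((CW)^{a+b}\big).$$
Suppose that $h$ is holomorphic and bounded by $1$ on a fixed polydisc, and
that it vanishes to order $d$ at the origin. Summing its Taylor series, we
get $[h\cosh qu]_j/[1]_j=O(W^d)$. We apply this to $T/q$, to $(\tau-T)/q$
and, without the factor $\cosh qu$, to $\eta_r-\eta_r(0,0)$. Since
$\De/[1]_j=u\,(1+O(u^2W^2))$ and $V(r)=u+\eta_r(0,0)$, formula \eqref{eq:fr}
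gives \eqref{eq:rep}.

Now take $W=W_j$. On the support of $\chi_j$ we have $W\le2/(Ku)$, so
\eqref{eq:rep} applies. As $V(r)/u$ lies between two positive constants, the
same is true for $G_j$ if $K$ is large. The terms
$h_2/u,h_6/u,\tilde\eta_r/u$ are $O(W^2/u)$. By Cauchy's estimate, a
derivative in $\xi$ costs a factor $1/W$, and a derivative of $h_2$ or $h_6$
in $u$ gains a factor $W$. The cutoff is non-constant only where $uW\asymp1$,
and there $V(r)/u-1=O(W^3)$ as well. Finally, the $a$-th derivatives of
$\xi_{jl}$ and of $W_j$ in $y_l$ are $O(\|v_j-y_l\|^{-a-1})$, and
$\|v_j-y_l\|^{-1}\le W$. The chain rule now gives (a) and (b). A step of
walker $j$ or $j+1$ changes $u$ by $O(1)$, and it changes $\xi$ and $W_j$ by
$O(W^2)$. This gives (c).
\end{proof}

For the corrector we use the notation of the proof of Lemma~\ref{lem:local}.

\begin{Lemma}\label{lem:corr}
Let $x$ be good.

{\em(a)} We have $\cL_iU_0\lesssim1$, and $U_0'-U_0\lesssim1$ for every step
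inside $\cA_m$.

{\em(b)} Let $\widetilde U=U_0-\sum N_j$, the sum being over the gaps which
are tight at $x$. Along every step of a free walker $i$, we have
$\pa_i\widetilde U=\cO_4$ and $\pa_i^2\widetilde U=\cO_5$. For free partners
$j,j+1$, we have $(\pa_{j+1}-\pa_j)\widetilde U=r_j\cO_5$ at $x$. No factors
$1/r_l$ are needed in these $\cO$-terms.
\end{Lemma}

\begin{proof}
Consider a complex point $\zeta$ with $|\zeta_i-y_i|\le C\si_i$ and
$\|\zeta_i-\zeta_l\|^{-1}\lesssim1/d_{il}$ for $i\ne l$. We first show that
\begin{equation}\label{eq:dU}
\pa_lU_0(\zeta)=\cO_4 .
\end{equation}
For $a,b\ge1$ and $i\ne j$ we have, at $\zeta$,
$$\pa_i^a\log\De\lesssim\om_i^a,\qquad
\pa_i^a\pa_j^b\log\De\lesssim d_{ij}^{-a-b},$$
and derivatives of $\log\De$ in three distinct variables vanish. Put
$X_i^a=\pa_i^a\De/\De$, and write
$\pa_i^a\pa_j^b\De/\De=X_i^aX_j^b+Z_{ij}$. Every term of $Z_{ij}$ contains a
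mixed derivative of $\log\De$. Hence
$$X_i^a\lesssim\om_i^a,\qquad\pa_lX_i^a\lesssim\om_i^{a-1}d_{il}^{-2},\qquad
Z_{ij}\lesssim d_{ij}^{-2}(\om_i+\om_j)^{a+b-2},$$
and $\pa_lZ_{ij}$ satisfies the last bound multiplied by
$d_{il}^{-1}+d_{jl}^{-1}$.

Choose the $n$ consecutive labels so that $l$ is in the middle, and let
$$\beta_{ij}=\operatorname{sgn}(j-i)-2(\zeta_j-\zeta_i)/M .$$
Then $U_0$ is a fixed linear combination of the sums
$\sum_{i\ne j}\beta_{ij}(X_i^aX_j^b+Z_{ij})$ with $a+b\in\{3,5\}$. Recall
that $\rho\le\om_i\le1$. By \eqref{eq:geo}, the terms $Z_{ij}$ contribute
$\cO_4$ to \eqref{eq:dU}. For the products, the essential point is that
$$\sum_iX_i^a=\sum_j(z_j^0)^a=O(n\rho^a)$$
is constant. Thus the terms in which $\pa_l$ acts on $\beta_{ij}$ add up to a
quantity $\lesssim\om_l^{a+b+1}$. Those in which it acts on $X_i^a$ add up to
$$\sum_i(\pa_lX_i^a)(\Sigma_i-\Sigma_l),\qquad\text{where }
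\Sigma_i=\sum_j\beta_{ij}X_j^b .$$
We have
$$\Sigma_i-\Sigma_l\lesssim\sum_{j\text{ from }i\text{ to }l}\om_j^b
+|\zeta_i-\zeta_l|\,\rho^{b+1}.$$
Moreover, $|\zeta_i-\zeta_l|\rho\le Cd_{il}\om_l$. This is clear if
$|y_i-y_l|\le M/2$. Otherwise the shorter arc contains at least $n/2$ gaps,
so that $d_{il}\om_l\ge n/C$. By \eqref{eq:geo}, the sum over $i$ is
$\cO_4$. The terms with $\pa_lX_j^b$ are treated in the same way. This proves
\eqref{eq:dU}.

The argument remains valid if all $\si_i$ are replaced by $1$. So
$\pa_iU_0\lesssim1$ when $y_i$ is moved by a bounded complex amount and stays
at distance at least $\frac12$ from the other walkers. This gives the second
assertion of (a). For the first, apply the maximum principle to the entire
function $\zeta_i\mapsto\De(\zeta)(U_0(\zeta)-U_0(y))/\De(y)$, on a rectangle
of bounded size which contains $[y_i-D,y_i+D]$ and whose boundary keeps that
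distance.

For (b) we use a polydisc. A walker $i$ without partner ranges over the disc
with centre $y_i$ and radius $\si_i/(10\ell^2)$. Partners $j,j+1$ range over
the discs with centre $y_j$ and radii $4\si_j/\ell^2$ and $8\si_j/\ell^2$. In
this polydisc, $\De$ vanishes only where two partners coincide. By
Lemma~\ref{lem:id}, $\widetilde U$ is holomorphic there, and symmetric in
each pair of partners. On the distinguished boundary \eqref{eq:dU} applies,
and the above bounds also give $\pa_lN_j\lesssim\om_j^3/d_{jl}$ for tight
$j$. By the maximum principle, $\pa_l\widetilde U=\cO_4$ in the whole
polydisc. In the polydisc with halved radii, a further derivative $\pa_i$
costs a factor $\lesssim\om_i$. This smaller polydisc contains the steps of
the free walkers, as well as the segment from $y$ to the point where $y_j$
and $y_{j+1}$ are exchanged. Since $(\pa_{j+1}-\pa_j)\widetilde U$ vanishes
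at the midpoint of that segment, (b) follows.
\end{proof}

\section{Some comparison inequalities}
\renewcommand{\theTheorem}{B}

Recall from Section~\ref{sec:4} that $E^C(n,m)$ refers to $n$ walkers in the
interval $(0,m)$.

\begin{Lemma}\label{lem:comp}
{\em(a)} $E(n,m)\le E^C(n,m)\le E(n+1,m)$.

{\em(b)} Let $n=\sum n_a$. With minima over the decompositions
$m=\sum m_a$,
$$\min\sum_aE^C(n_a-1,m_a)\le E(n,m)\le\min\sum_aE^C(n_a,m_a).$$

{\em(c)} $E(n,m)$ is non-increasing in $m$.

{\em(d)} If $\rho$ is small, then $E(n,m)\le E(n-1,m)+C\rho^2$.
\end{Lemma}

\begin{proof}
Let $f$ be a finitely supported function on $\cA_m$ itself, not taken modulo
translations. Comparing it with the square root of the sum of the translates
of $f^2$, we get from the Cauchy--Schwarz inequality
\begin{equation}\label{eq:lift}
\langle f,Af\rangle\le\La(n,m)\,\|f\|^2 .
\end{equation}
This gives the first inequality in (a) and, with a product for $f$, the
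second one in (b). Next, $n\mu_0-A=\sum_iH_i$, where $H_i\ge0$ is the
Dirichlet form of the $i$-th walker. If some of the $H_i$ are omitted, the
corresponding walkers become fixed walls. This gives the other two
inequalities. Assertion (c) follows from the embedding $r_1\mapsto r_1+1$.

Since $E^C(1,m)\le C/m^2$, assertion (b) implies $E(n,m)\le Cn\rho^2$. This
proves (d) for $n\le2$. For $n\ge3$, let $\psi\ge0$ be a unit eigenvector for
$\La(n-1,m)$. We have $\mu_0-P(\ii\theta)\ge(1-\cos\theta)/C$, so Hardy's
inequality gives $r_j^{-2}\le CH_{j+1}$. Hence some gap $r=r_j$ satisfies
$\EE_\psi r^{-2}\le C\rho^2$. Insert a new walker $z$ into this gap, and take
the trial function $\psi\phi$, where
$$\phi=r^{-3/2}\max\big(0,\min(z-x_j,x_{j+1}-z)\big).$$
Its squared norm is at least $\PP_\psi(r\ge2)/C\ge1/(2C)$. By the eigenvalue
equation for $\psi$, its Dirichlet form exceeds $E(n-1,m)\|\psi\phi\|^2$ by
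$\frac12\sum p_s\psi\psi'(\phi'-\phi)^2$, summed over the steps of all $n$
walkers. Only three walkers affect $\phi$. Their steps change it by
$O(r^{-3/2})$, for $O(r)$ values of $z$. So the excess is
$O(\EE_\psi r^{-2})=O(\rho^2)$.
\end{proof}

\section{Small gaps}
\renewcommand{\theTheorem}{C\arabic{Theorem}}\setcounter{Theorem}{0}

We work in the setting of Step~3 of the proof of Theorem~\ref{thm:main}. In
particular, $m\le\rho^{-9}$, and so $\rho L\le m^{-\ep/9}$. The argument for
$\psi$ is a lattice version of the Schr\"odinger inequalities of M.~and
T.~Hoffmann-Ostenhof \cite{HO}.

\begin{Lemma}\label{lem:rare}
Let $\PP$ be $\PP_\psi$ or $\PP_\Phi$. For every $C_1$ there is a $g$ such
that, for small $\rho$, we have $\PP(x\text{ is not good})\le m^{-C_1}$.
Moreover, for every set $J$ of at most $16$ gaps, and all integers
$1\le b_j\le t$,
\begin{equation}\label{eq:dens}
\PP(x\text{ is good, }r_j=b_j\text{ for }j\in J)\lesssim
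\prod_{j\in J}\frac{b_j^2}{t^3}\prod_{j:\,j,j+1\in J}\frac{(b_j+b_{j+1})^2}{t^2}.
\end{equation}
\end{Lemma}

\begin{proof}
Not all gaps can be at most $t$, and every $x$ is good if $g\ge n$. So we
need only consider non-empty proper subsets $J$ of the gaps, of bounded size.

\medskip
{\it The measure $\PP_\psi$.} Let $I$ be the set of walkers adjacent to a gap
in $J$, and let $\phi(b)=\PP_\psi(r_J=b)^{1/2}$. Multiply $A\psi=\La\psi$ by
$\psi$ and sum over the fibre $r_J=b$. The walkers outside $I$ preserve this
fibre. Fixing the positions of the walkers in $I$ and using \eqref{eq:lift},
we see that they contribute at most $\La(n-|I|,m)\phi(b)^2$. By the
Cauchy--Schwarz inequality, a step of a walker in $I$ contributes at most
$p_s\phi(b)\phi(b')$. With Lemma~\ref{lem:comp}(d) we obtain
$$\sum_{i\in I}\sum_sp_s\big(\phi(b')-\phi(b)\big)\ge-C\rho^2\phi(b).$$
Let the walkers in $I$ move independently on $\Z$, in continuous time, and
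kill them when a gap in $J$ becomes non-positive. The kernel $q_\theta$ of
the gaps in $J$ at time $\theta$ is symmetric. Take $\theta=\rho^{-2}$. Since
$\|\phi\|_2=1$,
$$\phi(b)^2\le C\big(q_{3\theta/2}\phi\big)(b)^2\le Cq_{3\theta}(b,b)
\le C\rho^{|J|}\Pi(b)^2,$$
where $\Pi(b)$ is the probability of survival up to time $\theta$. In the
last step we used the bound $q_\theta\le C\theta^{-|J|/2}$ of the local limit
theorem.

By the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}, each walker can
be coupled with a Brownian motion so that they differ by $O(\ell)$ up to time
$\theta$, outside an event whose probability is any prescribed power of
$\rho$. By the Karlin--McGregor formula \cite{KM}, the probability that
Brownian motions do not meet up to time $1$ is the restriction of an entire
antisymmetric function of their starting points. On bounded sets it is
therefore at most a constant times the Vandermonde product. We apply this to
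each run of consecutive gaps in $J$. For $b_j\le1/\rho$ we obtain
$$\PP_\psi(r_J=b)\lesssim\rho^{|J|}
\prod_{\{i,i+1,\dots,j\}\subseteq J}\big(\rho(b_i+\dots+b_j)\big)^2 .$$
This implies \eqref{eq:dens}. If we take $g$ consecutive gaps for $J$, it
shows that $\PP_\psi(x\text{ is not good})\lesssim n(\rho L)^{g^2}$, which
suffices.

\medskip
{\it The measure $\PP_\Phi$: configurations which are not good.} In this
paragraph $C$ does not depend on $g$. Suppose that $h=g+1$ consecutive
walkers lie on an arc of length at most $2L$. With the others fixed, $\De$ is
antisymmetric in these $h$ variables, and in each of them it is a
trigonometric sum with frequencies at most $\pi\rho$. Move the $h$ points to
real positions at which $|\De|$ is maximal, and call the result $y^*$. By
Bernstein's inequality, the derivatives of order $a$ in these variables are
bounded by $(\pi\rho)^a|\De(y^*)|$. This has two consequences. First, by
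Taylor expansion at a point of the diagonal,
$$\De(y)\le C_g(\rho L)^{\binom h2}|\De(y^*)| .$$
Second, each moved point is at distance at least $1/(\pi\rho)$ from all other
points of $y^*$. In particular, all gaps of $y^*$ are at least $1+c$.

Number the points of $y^*$ in increasing order, and put
$\bar x_i=\lfloor y_i^*-ci+\vartheta\rfloor$, with $\vartheta$ uniform in
$[0,1)$. Then $\bar x\in\cA_m$. Call a gap {\it old} if it joins two walkers
which were neighbours in $x$ and have not been moved. Old gaps keep their
length, and at most $2h+1$ gaps are not old. The rounding changes each
difference $y_i^*-y_l^*$ by less than $1$, and by zero on average. It does
not change it at all if $i$ and $l$ are joined by old gaps. By Taylor's
formula, $\log|\De|$ decreases on average by at most $C\sum\br{i-l}^{-2}$,
the sum being over the pairs which are not so joined. This is at most
$Ch\ell$. We fix a $\vartheta$ for which the decrease is no larger.

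In the same way, the changes of the vectors $\xi_j$ between $x$ and $\bar x$,
summed over the old gaps, have total norm at most $Ch\ell$. (Each moved
walker contributes at most $C\ell$.) Lemma~\ref{lem:pair}(a) now gives
$$\Phi(x)\le C_g\,m^{Ch}(\rho L)^{\binom h2}\Phi(\bar x).$$
The gap vector of $x$ arises from that of $\bar x$ by a rotation and $O(h)$
deletions and insertions. So each $\bar x$ comes from at most $m^{Ch}$
configurations $x$. Therefore
$$\PP_\Phi(x\text{ is not good})\le C_g\,m^{Ch}(\rho L)^{h(h-1)},$$
which suffices for large $g$.

\medskip
{\it The measure $\PP_\Phi$: proof of \eqref{eq:dens}.} Let $x$ be good, with
$r_J=b$. Call a gap {\it large} if it is at least $L/g$. For $j\in J$ let
$j^+$ be the first large gap after $j$, so that $j^+\le j+g$. For each
$j\in J$ choose an integer in $[t,2t]$, add it to $r_j$, and subtract it from
$r_{j^+}$. Only $O(1)$ walkers are moved.

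If two walkers are joined by an arc without large gap, then this arc has
length $O(L)$ and does not become shorter, so their factor in $\De$ does not
decrease. The factors belonging to $r_j$ and to $r_j+r_{j+1}$, as in
\eqref{eq:dens}, are multiplied by at least $t/(Cb_j)$ and
$t/(C(b_j+b_{j+1}))$, respectively. Any other two walkers $i,l$ are at
distance at least $L\br{i-l}/C$. The product of their factors is therefore
multiplied by at least $\exp(-Ct\ell/L)\ge1/C$. By Lemma~\ref{lem:pair}(a),
$\prod G_j$ changes by a bounded factor. Each $x$ has at least $(t/2)^{|J|}$
images. For given $b$, each image comes from at most $g^{|J|}$ configurations
$x$. This proves \eqref{eq:dens}.
\end{proof}

\begin{Lemma}\label{lem:mom}
Under $\PP_\psi$ and $\PP_\Phi$, the expectation of a negligible quantity
over the good set is $\lesssim t^{-8}$.
\end{Lemma}

\begin{proof}
We have $\om_i\le1/t+C\sum_{j=i-2}^{i}(r_j+r_{j+1})^{-1}$. It therefore
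suffices to show that
$$\prod_j\Big(\frac t{r_j}\Big)^{\alpha_j}
\prod_j\Big(\frac t{r_j+r_{j+1}}\Big)^{\beta_j}$$
has expectation $\lesssim1$ over the good set, provided that $\alpha_j\le3$
and $\sum(\alpha_j+\beta_j)\le8$. Among the gaps which occur, let $J$ be the
set of those which are at most $t$. Factors involving the other gaps are at
most $1$. There are $\lesssim1$ choices for $J$ and for integers $k_j\ge0$
such that $2^{-k_j-1}t<r_j\le2^{-k_j}t$ for $j\in J$. By \eqref{eq:dens},
each choice contributes $\lesssim2^{-\nu}$, where
$$\nu=\sum_{a\ge1}\bigg(\sum_{j\in J_a}(3-\alpha_j)
+\sum_{j:\,j,j+1\in J_a}(2-\beta_j)\bigg),\qquad J_a=\{j\in J:k_j\ge a\}.$$
An isolated element of $J_a$ contributes $3-\alpha_j\ge0$. A longer run
contributes at least $3+3+2-8=0$. Hence $\nu\ge0$.
\end{proof}

\end{document}
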